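\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\ev}{\mathsf e}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfc}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\step}[2]{\par\smallskip\noindent(#1) \emph{#2}}
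\newcommand{\topic}[1]{\par\medskip\noindent\textbf{\emph{#1.}}}

\title[Universal infinitesimal Minkowskianity]{Crossings of causal curves and universal infinitesimal Minkowskianity of spacetimes with timelike curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a metric spacetime whose timelike sectional curvature is locally bounded from above or from below, in the sense of triangle comparison, is infinitesimally Minkowskian for every Radon reference measure. No dimension bound, local compactness or global hyperbolicity is assumed.

The same conclusion holds for every strongly causal spacetime with a continuous Lorentzian metric. This extends to arbitrary, possibly singular, measures a theorem of Ryborz for the volume measure.

Both results follow from an inequality which bounds the maximal weak subslope of a causal function by linear combinations, with coefficients of either sign, of its derivatives along two crossing curves.
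\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A first order calculus on metric measure spacetimes $(M,\ell,\mm)$ was introduced by Beran, Braun, Calisti, Gigli, McCann, Ohanyan, Rott and S\"amann \cite{Octet}. Here $\ell$ is a time separation function and $\mm$ is a Radon measure. The modulus of the differential of a causal (that is, order preserving) function $f$ is replaced by its \emph{maximal weak subslope} $|\dd f|$, the largest function $G$ such that
\begin{equation}\label{eq:subslope}
 \int\big(f(\gamma_1)-f(\gamma_0)\big)\,\dd\pi(\gamma)\ge
 \int\!\!\int_0^1G(\gamma_t)\,|\dot\gamma_t|\,\dd t\,\dd\pi(\gamma)
 \quad\text{for every test plan }\pi .
\end{equation}
The space is called \emph{infinitesimally Minkowskian} if all causal functions $f,g$ satisfy
\begin{equation}\label{eq:mink}
 2|\dd(f+g)|^2+2|\dd f|^2=|\dd g|^2+|\dd(2f+g)|^2\qquad\mm\text{-a.e.}
\end{equation}
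This condition separates Lorentzian from Lorentz--Finsler geometries. Together with the timelike curvature-dimension condition of Cavalletti and Mondino \cite{CM}, it defines the class $\mathsf{LTCD}$, proposed in \cite{Octet} as the analogue of $\mathsf{RCD}$ spaces.

\topic{Universal Hilbertianity in positive signature}
The model for \eqref{eq:mink} is Gigli's infinitesimal Hilbertianity \cite{Gigli}. Many metric spaces have this property \emph{universally}, that is, for every reference measure. This was proved for Euclidean spaces in \cite{GP,DLP}, for Riemannian manifolds in \cite{LP}, for locally $\mathrm{CAT}(\kappa)$ spaces by Di Marino, Gigli, Pasqualetto and Soultanis \cite{DGPS}, and for Alexandrov spaces by N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite{NPS}. Thus a one-sided bound on the sectional curvature forces every Sobolev calculus on the space to be Riemannian.

\topic{The Lorentzian problem}
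Timelike sectional curvature bounds were defined through triangle comparison by Kunzinger and S\"amann \cite{KS}; see also \cite{BKR}, and \cite{AGKS} for many nonsmooth examples. Whether they imply \eqref{eq:mink} is a basic compatibility question between the two synthetic approaches to Lorentzian geometry.

The available results concern manifolds. Smooth spacetimes are infinitesimally Minkowskian by \cite{Octet}, and Finsler spacetimes with timelike sectional curvature bounds are Lorentzian by Braun and Ohta \cite{BO}. Ryborz \cite{Ryborz} recently established \eqref{eq:mink} for causally simple spacetimes with a continuous metric, endowed with the volume measure. The proofs in \cite{Octet,Ryborz} identify $|\dd f|$ with the norm of the classical differential. This identification fails for singular measures, already in Minkowski space: if $\mm$ is the length measure of a timelike line, then $|\dd f|$ only sees the derivative of $f$ along that line.

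\topic{Main results}
We prove that $(M,\ell,\mm)$ is infinitesimally Minkowskian \emph{for every Radon measure $\mm$} in each of the following cases:
\begin{itemize}
\item $(M,\ell)$ has timelike curvature locally bounded from above or from below (Theorem \ref{thm:main});
\item $(M,\ell)$ is a strongly causal spacetime with a continuous Lorentzian metric (Theorem \ref{thm:manifold}).
\end{itemize}
The first statement is the Lorentzian counterpart of the theorems of \cite{DGPS} and \cite{NPS} on sectional curvature bounds. It allows branching and infinite dimensional spaces. We adopt the usual regularity convention that geodesics between chronologically related points are timelike. To our knowledge, the second statement is new for singular measures even in Minkowski space.

\topic{Crossings of causal curves}
Braun, Gigli, McCann and Vincini \cite{BGMV} have identified $|\dd f|$ with a subslope defined by relaxation. In positive signature, relaxation gives one inequality in the parallelogram law, and the other follows on replacing $(f,g)$ by $(f+g,f-g)$. Causal functions only form a cone, so this substitution is not available. On the side of curves the difficulty is that two timelike velocities cannot be subtracted, since test plans only move to the future.

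Our main tool, Theorem \ref{thm:crossing}, provides this subtraction. Suppose that two curves of a test plan pass through $x$ with velocities $v$ and $w$. Informally, the theorem says that almost surely
\begin{equation}\label{eq:informal}
 |av+bw|\;|\dd f|(x)\le a\,\dd f(v)+b\,\dd f(w)
\end{equation}
whenever $av+bw$ is future timelike, even if $a$ or $b$ is negative. The quantity $|av+bw|$ is read off from the time separation between points of the two curves, so no tangent space is needed.

The proof adapts to causal orders the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}, combined with Rainwater's lemma as in the work of Bate \cite{Bate}, Alberti and Marchese \cite{AM} and Schioppa \cite{Schioppa}. The additional point is that walks which sometimes move to the past must be turned into causal chains. The curves that we obtain may jump, as the definition of test plan in \cite{Octet} allows.

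If $|av+bw|$ dominates a Minkowski norm, then \eqref{eq:informal} shows that $s\mapsto|\dd((1-s)f+sg)|^2(x)$ can be touched from above at any two points by one quadratic polynomial. This forces it to be quadratic. Under a curvature bound, we obtain the domination by differentiating the time separations from a countable dense set of points.

\topic{Plan of the paper}
\textbf{Section \ref{sec:general}} contains the crossing inequality, the resulting criterion for \eqref{eq:mink}, and the application to continuous metrics. In \textbf{Section \ref{sec:comparison}} we derive the comparison inequalities that we need. The theorem on curvature bounds is proved in \textbf{Section \ref{sec:main}}.

\section{Metric measure spacetimes and crossings of causal curves}\label{sec:general}

\subsection{Test plans and maximal weak subslopes}
A \emph{metric spacetime} is here a Polish space $M$ with a Borel function $\ell:M\times M\to\{-\infty\}\cup[0,+\infty]$ which vanishes on the diagonal and satisfies the reverse triangle inequality
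\[
 \ell(x,z)\ge\ell(x,y)+\ell(y,z)\qquad\text{whenever }x\le y\le z .
\]
We write $x\le y$ if $\ell(x,y)\ge0$ and $x\ll y$ if $\ell(x,y)>0$, and we set $\ell_+:=\max(\ell,0)$. We assume that $\le$ is antisymmetric and that $\ell<+\infty$ near the diagonal; the latter is automatic in our two applications. In \cite{Octet} the order is also required to be closed. We will only need a local version of this, from Section \ref{sec:comparison} on. Throughout, $\mm$ is a nonzero Radon measure on $M$.

Let $\Gamma$ be the set of left continuous, order preserving curves $\gamma:[0,1]\to M$. Such a curve has at most countably many discontinuities. By \cite[Theorem 2.23]{Octet} (see also \cite[Section 2]{Ryborz}), its \emph{causal speed}
\begin{equation}\label{eq:speed}
 |\dot\gamma_t|=\lim_{r\downarrow0}\frac{\ell(\gamma_t,\gamma_{t+r})}r=\lim_{r\downarrow0}\frac{\ell(\gamma_{t-r},\gamma_t)}r
\end{equation}
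exists for a.e.\ $t$ and satisfies $\int_s^t|\dot\gamma_r|\,\dd r\le\ell(\gamma_s,\gamma_t)$. In particular it is finite a.e.

We give $\Gamma$ the $\sigma$-algebra generated by the evaluation maps $\ev_t(\gamma):=\gamma_t$. A \emph{test plan} is a probability measure $\pi$ on $\Gamma$ such that $(\ev_t)_\sharp\pi\le C\mm$ for some $C$ and all $t\in[0,1]$. A \emph{causal function} is an $\mm$-measurable, order preserving map $f:M\to[-\infty,+\infty]$. A Borel function $G:M\to[0,+\infty]$ is a \emph{weak subslope} of $f$ if \eqref{eq:subslope} holds, and $|\dd f|$ is a Borel representative of the $\mm$-a.e.\ largest one. As in \cite{Octet}, $f(\gamma_1)-f(\gamma_0)=+\infty$ if either value is infinite, $0\cdot\infty=0$, and a sum with infinite terms equals the first of them.

We call $\xi=(\gamma,t)\in\Gamma\times(0,1)$ a \emph{germ}, and write
\[
 \ev(\xi):=\gamma_t,\qquad|\xi|:=|\dot\gamma_t|,\qquad\partial f(\xi):=(f\circ\gamma)'(t).
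\]
For every $\gamma$, the derivative exists and is finite at a.e.\ $t$ where $f(\gamma_t)$ is finite. To a test plan $\pi$ we associate the measures
\[
 \nu:=(\pi\otimes\Leb)|_{\{|\xi|>0\}},\qquad\mu:=\ev_\sharp\nu\le C\mm,\qquad
 \chi:=\int\nu_x\otimes\nu_x\,\dd\mu(x),
\]
where $\nu=\int\nu_x\,\dd\mu(x)$ is the disintegration with respect to $\ev$. The measure $\chi$ is symmetric, has marginals $\nu$, and is concentrated on \emph{crossings}: pairs $(\xi,\zeta)$ of germs with the same base point, which we always denote by $x$.

\begin{remark}[Measurability]
Evaluation at rational times identifies $\Gamma$ with a coanalytic subset of $M^{\Q\cap[0,1]}$. Hence every test plan is concentrated on a standard Borel space, and the disintegration exists. The map $\ev$ is jointly measurable by left continuity. We work with completed measures, so that Borel conditions quantified over a real parameter define measurable sets. Approximate derivatives along curves are jointly measurable, and they are unchanged a.e.\ if the function is modified on an $\mm$-null set.
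\end{remark}

\begin{lemma}[Pointwise description of the subslope]\label{le:pointwise}
For a causal function $f$ and a test plan $\pi$, set
\[
 G_{f,\pi}(x):=\nu_x\text{-}\essinf_{\xi}\frac{\partial f(\xi)}{|\xi|}
 \quad\text{if $f(x)\in\R$ and }\frac{\dd\mu}{\dd\mm}(x)>0,
\]
and $G_{f,\pi}(x):=+\infty$ otherwise. Then $|\dd f|\le G_{f,\pi}$ $\mm$-a.e. For every countable family of causal functions there is one test plan for which equality holds for all of them.
\end{lemma}

\begin{proof}
Conditioning a test plan on a set of positive measure, and restricting its curves to a subinterval, produces a test plan. So, if $G$ is a weak subslope, then for $\pi$-a.e.\ $\gamma$ we have $\int_s^tG(\gamma_r)|\dot\gamma_r|\,\dd r\le f(\gamma_t)-f(\gamma_s)$ for all rational $s<t$. Differentiating, we obtain
\begin{equation}\label{eq:pathwise}
 G(\ev(\xi))\,|\xi|\le\partial f(\xi)\qquad\text{for $\nu$-a.e.\ $\xi$ with }f(\ev(\xi))\in\R .
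\end{equation}
Conversely \eqref{eq:pathwise} implies the inequality in \eqref{eq:subslope} for $\pi$, because the increment of a monotone function dominates the integral of its derivative.

Now \eqref{eq:pathwise} is equivalent to $G\le G_{f,\pi}$ $\mm$-a.e. Thus $|\dd f|$ is the essential infimum of the family $(G_{f,\pi})_\pi$, which is realized by countably many plans. Let $(\pi_k)$ list these plans for all the given functions. If $c_k>0$ have sum one and decay fast enough, then $\pi:=\sum_kc_k\pi_k$ is a test plan. The function $G_{f,\pi}$ satisfies \eqref{eq:pathwise} for each $\pi_k$, so that $G_{f,\pi}\le\inf_kG_{f,\pi_k}=|\dd f|$.
\end{proof}

\subsection{Gauges and width functions}\label{subsec:width}
For a real function $u$ we write $\Delta u(x,y):=u(y)-u(x)$. The next definition expresses that a uniformly timelike pair remains timelike after a short, uniformly timelike step to the past.

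\begin{definition}[Gauge]\label{def:gauge}
A \emph{gauge} $(U,\lambda,\tau)$ consists of an open set $U\subset M$, an upper semicontinuous function $\lambda:U\times U\to\{-\infty\}\cup[0,+\infty)$ and a continuous function $\tau:U\to\R$ such that:
\begin{enumerate}[(G1)]
\item $\lambda$ vanishes on the diagonal and satisfies the reverse triangle inequality, $\lambda\le\ell$, and $\lambda\le\Delta\tau$;
\item for every $\kappa\in(0,1)$ there is $C_\kappa\ge1$ such that the conditions
\[
 \lambda(x,y)\ge\kappa\Delta\tau(x,y),\quad\lambda(y',y)\ge\kappa\Delta\tau(y',y),\quad0<C_\kappa\lambda(y',y)\le\lambda(x,y)
\]
imply $\lambda(x,y')\ge\lambda(x,y)-C_\kappa\lambda(y',y)$.
\end{enumerate}
\end{definition}

In the rest of this subsection we fix a gauge, a causal function $h$, constants $0<c_0<c_1$ and a compact set $Z\subset U$ such that
\begin{equation}\label{eq:Z}
 h|_Z\text{ is finite and continuous},\qquad|\dd h|>c_1\text{ on }Z .
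\end{equation}
The relation $\{\lambda\ge0\}$ is a closed partial order on $Z$. By Nachbin's theorem \cite{Nachbin}, a closed partial order on a compact Hausdorff space is determined by its continuous monotone functions with values in $[0,1]$. By the Lindel\"of property countably many of them suffice, and a weighted sum gives a continuous strictly monotone function $\vartheta:Z\to\R$. Setting $T:=\tau+h+\vartheta$, we have on $Z$
\begin{equation}\label{eq:T}
 \lambda(x,y)\ge0,\ x\ne y\quad\Longrightarrow\quad
 0\le\Delta h(x,y)<\Delta T(x,y),\quad\lambda(x,y)\le\Delta\tau(x,y)<\Delta T(x,y).
\end{equation}
Given $\kappa\in(0,1)$, we define two closed partial orders on $Z$:
\begin{align*}
 x\preceq_\kappa y\quad&\text{if}\quad\lambda(x,y)\ge\kappa\Delta T(x,y),\\
 x\sqsubseteq y\quad&\text{if}\quad x\preceq_{\kappa/2}y\ \text{ and }\ \Delta h(x,y)\le c_1\lambda(x,y).
\end{align*}
Let $\mathcal K$ be the set of nonnegative measures $\omega$ on $Z$ such that $\supp\omega$ is totally ordered by $\sqsubseteq$ and $T_\sharp\omega\le\Leb$. Their masses are bounded and both conditions pass to weak limits, so $\mathcal K$ is weakly compact.

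\begin{lemma}\label{le:null}
There is a Borel set $Z_0\subset Z$ such that $\mm(Z\setminus Z_0)=0$ and $\omega(Z_0)=0$ for all $\omega\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the compact convex set of the barycenters $\int\omega\,\dd P(\omega)$ of probability measures $P$ on $\mathcal K$.

\step{1}{Every element of $\mathcal C$ is singular with respect to $\mm$.}
Otherwise some barycenter is nonzero and bounded by a multiple of $\mm$ on a Borel set $B$. The restriction of an element of $\mathcal K$ to $B$ is in $\mathcal K$. After restricting to $B$ and conditioning $P$, we may therefore assume that $\int\omega\,\dd P\le C\mm$ and that $P$-a.e.\ $\omega$ has mass at least $2\delta>0$.

By \eqref{eq:T}, $T$ maps $\supp\omega$ onto $\supp T_\sharp\omega$ by a homeomorphism which is also an order isomorphism. For $s\in(0,2\delta]$ let $\eta^\omega_s\in\supp\omega$ be defined by
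\[
 T(\eta^\omega_s)=\min\{t:\omega(\{T\le t\})\ge s\}.
\]
The map $(\omega,s)\mapsto\eta^\omega_s$ has a Borel graph, hence is Borel. The curve $\eta^\omega$ is left continuous and $\sqsubseteq$-increasing. It satisfies $\eta^\omega_\sharp\Leb\le\omega$ and $\Delta T(\eta^\omega_s,\eta^\omega_{s'})\ge s'-s$ for $s<s'$.

Let $\pi$ be the law of the curve $t\mapsto\eta^\omega_{u+\delta t}$, where $\omega$ has law $P$ and $u$ is independent and uniform in $(0,\delta)$. Then $(\ev_t)_\sharp\pi\le C\delta^{-1}\mm$ for all $t$, so $\pi$ is a test plan. Its curves lie in $Z$ and satisfy
\[
 \ell(\gamma_s,\gamma_t)\ge\tfrac12\kappa\delta(t-s),\qquad\Delta h(\gamma_s,\gamma_t)\le c_1\ell(\gamma_s,\gamma_t)\qquad(s<t).
\]
Hence $|\xi|>0$ and $\partial h(\xi)\le c_1|\xi|$ a.e. This contradicts \eqref{eq:pathwise} and \eqref{eq:Z}.

\step{2}{Conclusion.}
We repeat the argument of Rainwater \cite{Rainwater}. By the minimax theorem and step (1), with $\psi$ ranging in $\mathrm C(Z;[0,1])$,
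\[
 \inf_\psi\max_{\varrho\in\mathcal C}\Big(\int_Z(1-\psi)\,\dd\mm+\int_Z\psi\,\dd\varrho\Big)
 =\max_{\varrho\in\mathcal C}\inf_\psi\Big(\int_Z(1-\psi)\,\dd\mm+\int_Z\psi\,\dd\varrho\Big)=0 .
\]
Choose $\psi_j$ for which the maximum on the left is at most $2^{-j}$. Then $\psi_j\to1$ $\mm$-a.e.\ in $Z$, while $\psi_j\to0$ $\omega$-a.e.\ for every $\omega\in\mathcal K$. We take $Z_0:=\{\psi_j\to1\}$.
\end{proof}

We call a pair $(x,y)\in Z\times Z$ \emph{$\delta$-good} if
\[
 x\preceq_\kappa y,\qquad\Delta h(x,y)\le c_0\lambda(x,y),\qquad\Delta T(x,y)\le\delta .
\]

\begin{proposition}[Width functions]\label{prop:width}
Let $Y\subset Z_0$ be compact. There are a constant $L$ and Borel functions $\varphi_\delta:Y\to[0,+\infty)$, $\delta>0$, such that for all $x,y\in Y$:
\begin{enumerate}[\rm(a)]
\item $|\Delta\varphi_\delta(x,y)|\le L\,\Delta T(x,y)$ if $x\preceq_\kappa y$;
\item $\Delta\varphi_\delta(x,y)\ge\Delta T(x,y)$ if $(x,y)$ is $\delta$-good;
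\item $\sup_Y\varphi_\delta\to0$ as $\delta\downarrow0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C:=C_{\kappa/2}$. We choose $L\ge2$ so large that
\[
 \eps:=\frac C{\kappa L}\le\frac14,\qquad c_0+\eps\le c_1(1-\eps).
\]
A \emph{$\delta$-walk} is a sequence $x_0,\dots,x_n$ in $Y$, $n\ge0$, in which each step $(x_{i-1},x_i)$ is labelled as good or bad. A good step must be a $\delta$-good pair, and has weight $\Delta T(x_{i-1},x_i)$. A bad step must satisfy $x_{i-1}\preceq_\kappa x_i$ or $x_i\preceq_\kappa x_{i-1}$, and has weight $-L|\Delta T(x_{i-1},x_i)|$. If $S_j$ is the total weight of the first $j$ steps, then
\begin{equation}\label{eq:ST}
 S_j-S_i\le\Delta T(x_i,x_j)\qquad(i\le j).
\end{equation}

Let $\varphi_\delta(y)$ be the supremum of $S_n$ over all $\delta$-walks ending at $y$. It is nonnegative, and finite by \eqref{eq:ST}. The walks with given length and labels form a compact set, so $\varphi_\delta$ is a countable supremum of upper semicontinuous functions. Properties (a) and (b) follow by appending one step to a walk. It remains to prove (c).

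\step{1}{If $S_j\ge0$ for all $j$, then $x_0\sqsubseteq x_j$ for all $j$.}
Among the first $j$ steps, let $A_j$ be the sum of $\Delta T$ and $\Lambda_j$ the sum of $\lambda$ over the good ones, and let $B_j$ be the sum of $|\Delta T|$ over the bad ones. Since $S_j=A_j-LB_j\ge0$ and $\Lambda_j\ge\kappa A_j$, we have
\begin{equation}\label{eq:bad}
 B_j\le CB_j\le\eps\Lambda_j .
\end{equation}
We prove by induction that
\begin{equation}\label{eq:induction}
 \lambda(x_0,x_j)\ge\Lambda_j-CB_j .
\end{equation}
Notice first that \eqref{eq:induction} implies $x_0\sqsubseteq x_j$. Indeed, using \eqref{eq:T} and \eqref{eq:bad},
\begin{gather*}
 \lambda(x_0,x_j)\ge\tfrac34\kappa A_j\ge\tfrac\kappa2(A_j+B_j)\ge\tfrac\kappa2\Delta T(x_0,x_j),\\
 \Delta h(x_0,x_j)\le c_0\Lambda_j+B_j\le c_1(1-\eps)\Lambda_j\le c_1\lambda(x_0,x_j).
\end{gather*}
For $j=0$, \eqref{eq:induction} is trivial. Assume it for $j$. If $x_j\preceq_\kappa x_{j+1}$, it follows for $j+1$ from the reverse triangle inequality. Otherwise the step is bad, $x_{j+1}\preceq_\kappa x_j$ and $x_{j+1}\ne x_j$. Then $CB_{j+1}\le\Lambda_{j+1}=\Lambda_j$, so that
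\[
 0<C\lambda(x_{j+1},x_j)\le C(B_{j+1}-B_j)\le\Lambda_j-CB_j\le\lambda(x_0,x_j).
\]
By \eqref{eq:T} we can apply (G2), with $\kappa/2$ in place of $\kappa$, to $(x,y,y')=(x_0,x_j,x_{j+1})$. This gives \eqref{eq:induction} for $j+1$.

\step{2}{Extraction of a chain.}
Suppose that (c) fails. Then there are $\beta>0$ and, for arbitrarily small $\delta$, a $\delta$-walk with $S_n\ge\beta$. Let $i_0<\dots<i_k=n$ be the indices $i$ such that $S_j\ge S_i$ for all $j\ge i$. Step (1), applied to the tails of the walk, shows that $x_{i_0}\sqsubseteq\dots\sqsubseteq x_{i_k}$.

The index $i_0$ is the first minimizer of $S$, and $i_{l+1}$ is the first minimizer of $S$ on $\{j>i_l\}$. Therefore $S_{i_0}\le0$ and
\[
 0\le S_{i_{l+1}}-S_{i_l}\le S_{i_l+1}-S_{i_l}\le\delta .
\]
Let $\omega_\delta$ be the sum over $l<k$ of the point masses of size $S_{i_{l+1}}-S_{i_l}$ at $x_{i_l}$. Its total mass is at least $\beta$, and its support is totally ordered. By \eqref{eq:ST}, $T_\sharp\omega_\delta(I)\le\Leb(I)+\delta$ for every interval $I$. Any weak limit point of $\omega_\delta$ as $\delta\downarrow0$ is thus a nonzero element of $\mathcal K$ concentrated on $Y\subset Z_0$. This contradicts Lemma \ref{le:null}.
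\end{proof}

\subsection{The crossing inequality}
Given a gauge, a germ $(\gamma,t)$ is \emph{$\lambda$-timelike} if $\gamma_t\in U$, $\gamma$ is continuous at $t$, and
\[
 \liminf_{r\downarrow0}\frac{\lambda(\gamma_{t-r},\gamma_t)}r>0,\qquad
 \liminf_{r\downarrow0}\frac{\lambda(\gamma_t,\gamma_{t+r})}r>0 .
\]
For a crossing of two $\lambda$-timelike germs $\xi=(\gamma,t)$, $\zeta=(\eta,t')$ and for $a,b\in\R$ we set
\begin{equation}\label{eq:c}
 \sfc^\lambda_{a,b}(\xi,\zeta):=\liminf_{j\to\infty}\ j\,\lambda\big(\gamma_{t-a/j},\,\eta_{t'+b/j}\big).
\end{equation}
For all other crossings we set $\sfc^\lambda_{a,b}:=-\infty$. This number plays the role of $|av+bw|$ in \eqref{eq:informal}.

\begin{theorem}[Crossing inequality]\label{thm:crossing}
Let $(U,\lambda,\tau)$ be a gauge, $h$ a causal function, $\pi$ a test plan and $a,b\in\R$. For $\chi$-a.e.\ crossing $(\xi,\zeta)$ with $h(x)\in\R$ and $\sfc^\lambda_{a,b}(\xi,\zeta)>0$ we have
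\begin{equation}\label{eq:crossing}
 \sfc^\lambda_{a,b}(\xi,\zeta)\,|\dd h|(x)\le a\,\partial h(\xi)+b\,\partial h(\zeta).
\end{equation}
\end{theorem}

\begin{proof}
We argue by contradiction, in four steps.

\step{1}{Reduction to a compact set.}
The right-hand side of \eqref{eq:crossing} is nonnegative, because the two points in \eqref{eq:c} are causally related for large $j$. Suppose that \eqref{eq:crossing} fails on a set of positive measure. By Lusin's theorem there are rationals $c>0$ and $0<c_0<c_1$, and a compact set $Z\subset U$ satisfying \eqref{eq:Z}, such that
\[
 E:=\big\{(\xi,\zeta):\ x\in Z,\ \ \sfc^\lambda_{a,b}(\xi,\zeta)>c,\ \ a\,\partial h(\xi)+b\,\partial h(\zeta)<cc_0\big\}
\]
has positive $\chi$-measure. Let $T:Z\to\R$ be as in Section \ref{subsec:width}. For a Borel function $u$ on a compact subset of $Z$, we denote by $Du(\gamma,t)$ the approximate derivative of $u\circ\gamma$ at $t$.

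\step{2}{Uniform constants.}
For an integer $k\ge2$, let $W_k'$ be the set of germs $(\gamma,t)$ such that $\gamma_t\in Z$ and, for all $r\in[0,1/k]$, the points $\gamma_{t\pm r}$ are defined, lie in $U$ and satisfy
\begin{equation}\label{eq:uniform}
 \lambda(\gamma_{t-r},\gamma_t)\ge r/k,\qquad\lambda(\gamma_t,\gamma_{t+r})\ge r/k .
\end{equation}
For fixed $\gamma$, the function $T\circ\gamma$ is monotone on the intersection of $\{t:(\gamma,t)\in W_k'\}$ with any interval of length $1/k$. Hence $DT$ exists in $[0,+\infty)$ a.e.\ on $W_k'$. The increasing sets $W_k:=W_k'\cap\{DT<k\}$ therefore cover $\nu$-almost all the $\lambda$-timelike germs based in $Z$. We fix $k$ such that $\chi(E\cap(W_k\times W_k))>0$, and we put
\[
 \kappa:=\min\Big\{\frac1{k^2},\ \frac c{k(|a|+|b|+1)}\Big\}.
\]
Let $Z_0$ be given by Lemma \ref{le:null} for this $\kappa$. Since $\mu\le C\mm$, there is a compact set $Y\subset Z_0$ such that
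\[
 \chi(E')>0,\qquad\text{where }E':=E\cap(W\times W),\quad W:=W_k\cap\ev^{-1}(Y).
\]
We write $\psi_n:=\varphi_{1/n}$ for the functions of Proposition \ref{prop:width}.

\step{3}{$D\psi_n$ exists $\nu$-a.e.\ on $W$ and tends to $0$ weakly$^*$ in $L^\infty(W,\nu)$.}
Fix $\gamma$. Up to a null set, $\{t:(\gamma,t)\in W\}$ is a countable disjoint union of measurable sets $A$ of diameter at most $1/k$ on which $T\circ\gamma$ is $k$-Lipschitz. By \eqref{eq:uniform}, $\gamma_s\preceq_\kappa\gamma_t$ for $s<t$ in $A$. By Proposition \ref{prop:width}(a), $\psi_n\circ\gamma$ is then $Lk$-Lipschitz on $A$.

Extend this function to $\R$ with the same Lipschitz bound and the same supremum norm. By Proposition \ref{prop:width}(c) the extensions tend to $0$ uniformly, so their derivatives tend to $0$ weakly$^*$. These derivatives agree with $D\psi_n(\gamma,\cdot)$ a.e.\ on $A$. Thus $|D\psi_n|\le Lk$, and the claim follows from Fubini's theorem and dominated convergence.

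\step{4}{For every $n$ we have $a\,D\psi_n(\xi)+b\,D\psi_n(\zeta)\ge c$ for $\chi$-a.e.\ $(\xi,\zeta)\in E'$.}
For $\nu$-a.e.\ $(\gamma,t)\in W$, the function $h\circ\gamma$ is differentiable at $t$, and there is a subset of $\{s:(\gamma,s)\in W\}$, of density one at $t$, along which $T\circ\gamma$ and $\psi_n\circ\gamma$ are differentiable at $t$. Let both $\xi=(\gamma,t)$ and $\zeta=(\eta,t')$ have these properties. In the two sets of density one we can choose
\[
 s_j\le t-a/j,\qquad s'_j\ge t'+b/j,
\]
where both inequalities are equalities up to $o(1/j)$. The points $p_j:=\gamma_{s_j}$ and $q_j:=\eta_{s_j'}$ belong to $Y$. By \eqref{eq:uniform} at $s_j$ and $s'_j$ and by the reverse triangle inequality, for large $j$
\[
 \lambda(p_j,q_j)\ge\lambda(\gamma_{t-a/j},\eta_{t'+b/j})\ge c/j .
\]
The first order expansions of $T$ and $h$ give, for large $j$,
\[
 \Delta T(p_j,q_j)\le k(|a|+|b|+1)/j,\qquad\Delta h(p_j,q_j)\le cc_0/j .
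\]
So $(p_j,q_j)$ is eventually $\frac1n$-good. Proposition \ref{prop:width}(b) yields
\[
 \Delta\psi_n(p_j,q_j)\ge\Delta T(p_j,q_j)\ge\lambda(p_j,q_j)\ge c/j ,
\]
and the claim follows on multiplying by $j$ and letting $j\to\infty$.

\smallskip
Both marginals of $\chi|_{E'}$ are bounded by $\nu|_W$. Integrating the inequality of step (4) over $E'$ and using step (3), we get $0\ge c\,\chi(E')$, a contradiction.
\end{proof}

\subsection{A criterion for infinitesimal Minkowskianity}
We denote by $\langle\cdot,\cdot\rangle$ the product of signature $(+,-)$ on the Minkowski plane $\R^{1,1}$, and write $|y|:=\langle y,y\rangle^{1/2}$ for future causal $y$.

\begin{definition}[Flat crossings]
Let $\mathcal G$ be a family of gauges. A crossing $(\xi,\zeta)$ is \emph{$\mathcal G$-flat} if there are future timelike vectors $v,w\in\R^{1,1}$ with $|v|=|\xi|$ and $|w|=|\zeta|$ such that
\begin{equation}\label{eq:flat}
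 |av+bw|\le\sup_{(U,\lambda,\tau)\in\mathcal G}\max\big\{\sfc^\lambda_{a,b}(\xi,\zeta),\ \sfc^\lambda_{b,a}(\zeta,\xi)\big\}
\end{equation}
for all nonzero $a,b\in\R$ for which $av+bw$ is future timelike.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that there is a countable family $\mathcal G$ of gauges such that, for every test plan, $\chi$-a.e.\ crossing is $\mathcal G$-flat. Then $(M,\ell,\mm)$ is infinitesimally Minkowskian.
\end{theorem}

\begin{proof}
Let $f,g$ be causal and set $h_s:=(1-s)f+sg$. Let $\pi$ be given by Lemma \ref{le:pointwise} for the family $\{h_s:s\in\Q\cap[0,1]\}$. Where $f$ or $g$ is infinite, and where $\dd\mu/\dd\mm=0$, both sides of \eqref{eq:mink} equal $+\infty$ a.e. It is thus enough to consider $\mu$-a.e.\ $x$ with $f(x),g(x)\in\R$. For such $x$ we define
\[
 N_\xi(s):=\frac{(1-s)\partial f(\xi)+s\,\partial g(\xi)}{|\xi|},\qquad
 N(s):=\nu_x\text{-}\essinf_\xi N_\xi(s),\qquad s\in[0,1].
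\]
Then $N(s)=|\dd h_s|(x)$ for rational $s$. Moreover $N$ is the infimum of a family of nonnegative affine functions, indexed by the support of the law of $(N_\xi(0),N_\xi(1))$. So it is finite, concave and upper semicontinuous, hence continuous on $[0,1]$. We will show that $Q:=N^2$ is a polynomial of degree at most two. Such polynomials satisfy
\[
 8Q(1/2)+2Q(0)=Q(1)+9Q(1/3),
\]
which is \eqref{eq:mink} at $x$.

\step{1}{For $\nu_x\otimes\nu_x$-a.e.\ $(\xi,\zeta)$ there is a polynomial $P$ of degree at most two with}
\begin{equation}\label{eq:sandwich}
 Q\le P\le\min\{N_\xi^2,N_\zeta^2\}\qquad\text{on }[0,1].
\end{equation}
We apply Theorem \ref{thm:crossing} to all gauges in $\mathcal G$ and all rational $a,b,s$. By the symmetry of $\chi$ and by \eqref{eq:flat}, almost every crossing satisfies
\begin{equation}\label{eq:plane}
 |av+bw|\,N(s)\le a|v|N_\xi(s)+b|w|N_\zeta(s)\qquad\text{if $av+bw$ is future timelike}.
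\end{equation}
By continuity this extends to all real $a,b$ and all $s\in[0,1]$.

If $v$ and $w$ are parallel, the right-hand side of \eqref{eq:plane} is nonnegative on the half-plane $a|v|+b|w|>0$. This forces $N_\xi=N_\zeta$, and we take $P:=N_\xi^2$. Otherwise let $p_s\in\R^{1,1}$ be defined by
\[
 \langle p_s,v\rangle=|v|N_\xi(s),\qquad\langle p_s,w\rangle=|w|N_\zeta(s).
\]
It is affine in $s$. By \eqref{eq:plane}, $\langle p_s,y\rangle\ge N(s)$ for every future unit timelike $y$. Hence $p_s$ is future causal or zero, and $|p_s|=\inf_y\langle p_s,y\rangle$ lies between $N(s)$ and $\min\{N_\xi(s),N_\zeta(s)\}$. We take $P(s):=\langle p_s,p_s\rangle$.

\step{2}{For $0<s<t<1$ there is a polynomial $P\ge Q$ of degree at most two with $P(s)=Q(s)$ and $P(t)=Q(t)$.}
The pairs with $N_\xi^2(s)<Q(s)+1/n$ and $N_\zeta^2(t)<Q(t)+1/n$ have positive $\nu_x\otimes\nu_x$-measure. So \eqref{eq:sandwich} provides $P_n\ge Q$ with $P_n(s)\to Q(s)$ and $P_n(t)\to Q(t)$. Write $P_n(r)$ as its affine interpolant at $s,t$ plus $\beta_n(r-s)(r-t)$. Since $P_n(0)\ge0$ and $P_n(\frac{s+t}2)\ge0$, the sequence $\beta_n$ is bounded. A subsequence of $P_n$ converges to the required $P$.

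\step{3}{Conclusion.}
By concavity of $N$, $Q$ is differentiable on a dense set $J\subset(0,1)$. For $s<t$ in $J$, the polynomial of step (2) has the same derivatives as $Q$ at $s$ and $t$. Therefore
\begin{equation}\label{eq:trapezoid}
 Q(t)-Q(s)=\tfrac12(t-s)\big(Q'(s)+Q'(t)\big)\qquad(s,t\in J).
\end{equation}
Adding \eqref{eq:trapezoid} over the pairs $(s,t)$, $(t,u)$, $(u,s)$, we find
\[
 (t-u)Q'(s)+(u-s)Q'(t)+(s-t)Q'(u)=0 .
\]
Thus $Q'$ is affine on $J$. By \eqref{eq:trapezoid} with $s$ fixed, and by continuity, $Q$ is a polynomial of degree at most two.
\end{proof}

\subsection{Application to continuous Lorentzian metrics}
Let $M$ be a smooth manifold with a continuous, time oriented metric $\sfg$ of signature $(+,-,\dots,-)$. Let $\ell(x,y)$ be the supremum of the lengths of the future directed Lipschitz causal curves from $x$ to $y$, constant curves included, with $\sup\emptyset=-\infty$. We assume \emph{strong causality}: every neighbourhood $B$ of a point contains a neighbourhood $B'$ of it such that causal curves with endpoints in $B'$ stay in $B$.

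Then $(M,\ell)$ is a metric spacetime. Antisymmetry and finiteness near the diagonal follow from strong causality. Moreover, the supremum over curves that are $k$-Lipschitz for a complete Riemannian metric is upper semicontinuous in $(x,y)$, by the limit curve theorem and the upper semicontinuity of length \cite{Saemann}. So $\ell$ is Borel.

\begin{theorem}\label{thm:manifold}
A strongly causal spacetime with a continuous Lorentzian metric is infinitesimally Minkowskian for every Radon measure $\mm$.
\end{theorem}

\begin{proof}
We fix a countable atlas. For a time oriented Lorentzian form $\bar\sfg$ we set $|y|_{\bar\sfg}:=\bar\sfg(y,y)^{1/2}$ on the closed future cone, and $|y|_{\bar\sfg}:=-\infty$ elsewhere.

\step{1}{The gauges.}
Let $B$ be a rational ball in a chart. Let $\bar\sfg$ be a constant form with rational coefficients such that $|\cdot|_{\bar\sfg}\le|\cdot|_{\sfg_z}$ for all $z\in B$, and fix a future $\bar\sfg$-unit vector $e$. We set
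\[
 \lambda(p,q):=|q-p|_{\bar\sfg},\qquad\tau(p):=\bar\sfg(e,p).
\]
Straight segments show that $\lambda\le\ell$, so (G1) holds. On the cone $\{y:|y|_{\bar\sfg}\ge\kappa\tau(y)\}$ the function $|\cdot|_{\bar\sfg}$ is comparable to the Euclidean norm, and it is Lipschitz on a conical neighbourhood of that cone. This gives (G2). Let $\mathcal G$ be the countable family of these gauges.

\step{2}{Velocities.}
Given $x$, let $\theta:=\sfg_x(e,\cdot)$ for a future $\sfg_x$-unit vector $e$. For $0<\eps<1$ consider the constant forms $\sfg^\pm:=\sfg_x\pm\eps\,\theta\otimes\theta$. For $z$ near $x$ we have $|\cdot|_{\sfg^-}\le|\cdot|_{\sfg_z}\le|\cdot|_{\sfg^+}$, and the first inequality survives small perturbations of $\sfg^-$. In particular $\mathcal G$ contains gauges around $x$ with $\bar\sfg$ arbitrarily close to $\sfg_x$. By strong causality and Jensen's inequality,
\begin{equation}\label{eq:cones}
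 |q-p|_{\sfg^-}\le\ell(p,q)\le|q-p|_{\sfg^+}\qquad\text{for $p,q$ near }x .
\end{equation}
Hence every point has a neighbourhood in which suitable linear coordinates are monotone for $\le$. It follows that every $\gamma\in\Gamma$ is differentiable a.e. If $\xi=(\gamma,t)$ has positive speed and $v=\gamma'(t)$ exists, then \eqref{eq:cones} with $x=\gamma_t$ and $\eps\downarrow0$ shows that $v$ is future timelike and $|v|_{\sfg_x}=|\xi|$.

\step{3}{Conclusion.}
Almost every crossing consists of two such germs, with velocities $v,w\in T_xM$. Their span embeds isometrically in $\R^{1,1}$. If $av+bw$ is future timelike and $\bar\sfg$ is close enough to $\sfg_x$, then both germs are $\lambda$-timelike and $\sfc^\lambda_{a,b}(\xi,\zeta)=|av+bw|_{\bar\sfg}$. Letting $\bar\sfg\to\sfg_x$ gives \eqref{eq:flat}, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Timelike curvature bounds}\label{sec:comparison}

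This section involves no measure. Its goal is Proposition \ref{prop:observer}, which has the same form for upper and for lower bounds.

\subsection{Triangle comparison and comparison angles}
A \emph{geodesic} is a continuous curve $c$ on a compact interval with $\ell(c_s,c_t)=t-s$ for $s\le t$. A \emph{timelike triangle} consists of three points $x\ll y\ll z$ and three geodesics joining them. We denote by $\mathbb L_K$ the simply connected Lorentzian model surface of constant curvature $K$, and by $\bar\ell$ its time separation. The following is the definition of \cite{KS}, in the form of \cite[Definition 3.1]{BKR}, for regular and locally causally closed spaces. We only require it at small scales.

\begin{definition}\label{def:curvature}
A metric spacetime has \emph{timelike curvature locally bounded from below} (resp.\ \emph{from above}) if every point has an open neighbourhood $U$, with constants $K\in\R$ and $\rho>0$ (where $\rho<\pi/\sqrt{-K}$ if $K<0$), such that:
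\begin{enumerate}[(C1)]
\item $\le$ is closed in $U\times U$, and $\ell_+$ is continuous at every point of $U\times U$ where $\ell<\rho$;
\item any $x,y\in U$ with $0<\ell(x,y)<\rho$ are joined by a geodesic in $U$;
\item if $p,q$ lie on a timelike triangle in $U$ with sides shorter than $\rho$, and $\bar p,\bar q$ are the corresponding points of a triangle in $\mathbb L_K$ with the same side lengths, then
\[
 \ell_+(p,q)\le\bar\ell_+(\bar p,\bar q)\qquad\big(\text{resp. }\ell_+(p,q)\ge\bar\ell_+(\bar p,\bar q)\big).
\]
\end{enumerate}
\end{definition}

We fix such $U,K,\rho$. Let $\sn$ solve $\sn''=K\sn$ with $\sn(0)=0$ and $\sn'(0)=1$, and set $\cs:=\sn'$ and $\md(r):=\int_0^r\sn$. Decreasing $\rho$, we may assume that
\begin{equation}\label{eq:small}
 \tfrac12\le\cs(r)\le2,\qquad\tfrac r2\le\sn(r)\le2r\qquad(0\le r\le2\rho).
\end{equation}
For two points which are chronologically related in either order, we write $|pq|$ for their positive time separation. If $x,p,q$ are pairwise chronologically related with separations less than $\rho$, the \emph{comparison angle} $\theta=\angle_x(p,q)\ge0$ is the hyperbolic angle at $\bar x$ of the model triangle. By the law of cosines \cite{BS} it is determined by
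\begin{equation}\label{eq:cosines}
\begin{gathered}
 \md(|pq|)=\Phi_\theta(|xp|,\pm|xq|),\\
 \Phi_\theta(a,b):=\md(a)+\cs(a)\md(b)+\sn(a)\sn(b)\cosh\theta ,
\end{gathered}
\end{equation}
where the sign is $+$ if $x$ lies between $p$ and $q$, and $-$ otherwise.

For $a,b\in[0,\rho)$ we set
\[
 H_\theta(a,b):=\md^{-1}\big(\Phi_\theta(a,-b)\big)\quad\text{if $a>b$ and }\Phi_\theta(a,-b)>0,
\]
and $H_\theta(a,b):=0$ otherwise. This is the value $\bar\ell_+(\bar p,\bar q)$, where $\bar q$ and $\bar p$ are the endpoints of two future geodesics of lengths $a$ and $b$ which leave one point at angle $\theta$. The function $H$ is continuous and nonincreasing in $b$ and in $\theta$. If $b>0$, it is strictly decreasing in $\theta$ as long as it is positive.

\subsection{Four-point inequalities}
The next two statements are versions of the four-point conditions of Beran, Kunzinger and Rott \cite{BKR} and of Beran and Rott \cite{BR}. We prove them directly from Definition \ref{def:curvature}, because we need them without assuming a triangle inequality for angles or a causal relation between $p$ and $q$.

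\begin{lemma}\label{le:fourpoint}
Assume the lower bound. Let $y,x,p,q\in U$ satisfy $y\ll x\ll p$, $x\ll q$ and $|yp|,|yq|<\rho$. Then
\[
 \ell_+(p,q)\ge H_\theta(|xq|,|xp|),\qquad\theta:=\angle_x(y,p)+\angle_x(y,q).
\]
\end{lemma}

\begin{proof}
In steps (2)--(4) we assume that a geodesic from $y$ to $x$ extends to a geodesic $e:[-a,\eps]\to U$, with $e_{-a}=y$, $e_0=x$, $\eps>0$ and $a+\eps<\rho$.

\step{1}{Let $c:[0,b]\to U$ be a geodesic from $x$, and let $x\ll r\in U$, with $b,|xr|<\rho$. If $\angle_x(c_s,r)\le\theta'$ for all $s>0$ such that $c_s\ll r$, then $\ell_+(c_b,r)\ge H_{\theta'}(|xr|,b)$.}
Whenever $c_s\ll r$ we have $\ell(c_s,r)\ge H_{\theta'}(|xr|,s)\ge H_{\theta'}(|xr|,b)$. So the continuous function $s\mapsto\ell_+(c_s,r)$ is positive at $0$ and omits the interval $(0,H_{\theta'}(|xr|,b))$. The claim follows.

\step{2}{If $x\ll r\in U$, $|yr|<\rho$, $u\in(0,\eps]$, and $r$ is chronologically related to $e_u$, then $\angle_x(e_u,r)\le\angle_x(y,r)$.}
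The point $x$ lies on a side of a timelike triangle with vertices $y,e_u,r$. By (C3), $b:=|xr|\le\bar b:=\bar\ell(\bar x,\bar r)$. In the model triangle, the segment from $\bar x$ to $\bar r$ forms the same hyperbolic angle with the two halves of that side. Computing
\[
 \frac{\md(|yr|)}{\sn(a)}+\frac{\md(|e_ur|)}{\sn(u)}
\]
by \eqref{eq:cosines}, once at $x$ and once at $\bar x$, we obtain
\[
 \sn(b)\big(\cosh\angle_x(y,r)-\cosh\angle_x(e_u,r)\big)
 =\Big(\frac{\cs(a)}{\sn(a)}+\frac{\cs(u)}{\sn(u)}\Big)\big(\md(\bar b)-\md(b)\big)\ge0 .
\]

\step{3}{The inequality near $x$.}
Let $c,d$ be geodesics in $U$ from $x=c_0=d_0$ to $p$ and $q$. Fix $\theta_1>\angle_x(y,p)$ and $\theta_2>\angle_x(y,q)$. By (C3) in the triangles $y,x,p$ and $y,x,q$,
\begin{equation}\label{eq:monotone}
 \angle_x(y,c_s)\le\theta_1,\qquad\angle_x(y,d_t)\le\theta_2\qquad(s,t>0).
\end{equation}
In $\mathbb L_K$ draw future geodesics $\bar c,\bar e,\bar d$ from one point, with $\bar c$ and $\bar d$ on opposite sides of $\bar e$, at angles $\theta_1$ and $\theta_2$ from it. Fix $0<t\le\min\{\eps,|xq|\}$. For all small $s>0$ we have $\bar c_s\ll\bar d_t$, and the segment joining these points meets $\bar e$ at some $\bar e_u$ with $0<u<t$. By step (2) and \eqref{eq:monotone}, step (1) applies to $c|_{[0,s]}$ and $e_u$ with the angle $\theta_1$, and to $e|_{[0,u]}$ and $d_t$ with the angle $\theta_2$. Hence $c_s\ll e_u\ll d_t$ and
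\begin{equation}\label{eq:near}
 \ell(c_s,d_t)\ge\bar\ell(\bar c_s,\bar e_u)+\bar\ell(\bar e_u,\bar d_t)=H_{\theta_1+\theta_2}(t,s)>0 .
\end{equation}

\step{4}{The inequality for $p$ and $q$.}
Let $s'>0$ satisfy $c_{s'}\ll q$, and take $s\le s'$ as in step (3). By (C3) in the triangle $x,c_{s'},q$, we have $\ell(c_s,d_t)\le H_{\theta'}(t,s)$ with $\theta':=\angle_x(c_{s'},q)$. Comparing with \eqref{eq:near} gives $\theta'\le\theta_1+\theta_2$. Step (1) now yields $\ell_+(p,q)\ge H_{\theta_1+\theta_2}(|xq|,|xp|)$, and we let $\theta_1+\theta_2$ decrease to $\theta$.

\step{5}{The general case.}
The previous steps apply with $x$ replaced by an interior point $x'$ of a geodesic in $U$ from $y$ to $x$. We let $x'\to x$ and use (C1).
\end{proof}

From now on $V\subset U$ is an open set with $\ell<\rho$ on $V\times V$. By (C1), every point of $U$ has such a neighbourhood. We say that $z\in V$ is an \emph{observer} of $x\in V$ if
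\[
 z\ll x\ \text{ in the case of an upper bound},\qquad x\ll z\ \text{ in the case of a lower bound}.
\]

\begin{proposition}\label{prop:observer}
Let $z$ be an observer of each of the points $x,p,q\in V$, and let $p\ll x$.
\begin{enumerate}[\rm(a)]
\item If $q\ll x$, then $\ell_+(p,q)\ge H_\theta(|xp|,|xq|)$ with $\theta:=\angle_x(z,p)+\angle_x(z,q)$.
\item If $x\ll q$, then $\angle_x(p,q)\ge\angle_x(z,q)-\angle_x(z,p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first the lower bound. Claim (a) is the time reversal of Lemma \ref{le:fourpoint}. For (b), the same lemma applied to $p\ll x\ll q,z$ gives $\ell(q,z)\ge H_\theta(|xz|,|xq|)$ with $\theta:=\angle_x(p,q)+\angle_x(p,z)$. Since $q\ll z$, this means that $\angle_x(z,q)\le\theta$.

Consider now the upper bound. If $\angle_x(z,p)=0$, then $|zx|=|zp|+|px|$, so that by concatenation $p$ lies on a geodesic from $z$ to $x$. Both claims then follow from (C3) in a triangle with vertices $z,x,q$ having this geodesic as a side. The case $\angle_x(z,q)=0$ of (a) is treated in the same way. We may therefore assume that both angles are positive, and in (b) also that $\angle_x(z,q)>\angle_x(z,p)$.

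Take triangles with vertices $z,x,p$ and $z,x,q$ which share the side from $z$ to $x$. Place their model triangles on opposite sides of a common segment $\bar z\bar x$. In case (a), $\bar p$ and $\bar q$ form the angle $\theta$ at $\bar x$, and there is nothing to prove unless $\bar p\ll\bar q$. The segment $\bar p\bar q$ then lies in the chronological diamond of $\bar z$ and $\bar x$, so it crosses $\bar z\bar x$. In case (b) the angle at $\bar x$ is $\angle_x(z,q)-\angle_x(z,p)$. Since this difference is positive, $\bar q$ and $\bar z$ lie on the same side of the geodesic through $\bar p$ and $\bar x$, and again $\bar p\bar q$ crosses $\bar z\bar x$.

Let $\bar o$ be the crossing point, and let $o$ be the corresponding point on the common side. Applying (C3) in the two triangles, we get $p\ll o\ll q$ and
\[
 \ell(p,q)\ge\ell(p,o)+\ell(o,q)\ge\bar\ell(\bar p,\bar o)+\bar\ell(\bar o,\bar q)=\bar\ell(\bar p,\bar q).
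\]
This is (a), and by \eqref{eq:cosines} it gives (b).
\end{proof}

\section{Infinitesimal Minkowskianity under timelike curvature bounds}\label{sec:main}

We keep the notation of Section \ref{sec:comparison} and fix a countable dense set $D\subset V$. On the open set of the points of $V$ which have $z$ as an observer we define
\[
 u_z:=\ell(z,\cdot)\ \text{ for an upper bound},\qquad u_z:=-\ell(\cdot,z)\ \text{ for a lower bound}.
\]
This function is continuous, and $\ell\le\Delta u_z$ by the reverse triangle inequality.

\subsection{The time separation from an observer}

\begin{lemma}\label{le:gauge}
For $z\in V$ and $\eps>0$ let $V_{z,\eps}$ be the set of $x\in V$ which have $z$ as an observer and satisfy $|zx|>\eps$. Then $(V_{z,\eps},\ell,u_z)$ is a gauge.
\end{lemma}

\begin{proof}
By (C1), $\ell$ is upper semicontinuous on $V\times V$, so we only have to check (G2). Let $x\ll y$ in $V_{z,\eps}$ satisfy $|xy|\ge\kappa\Delta u_z(x,y)$. By \eqref{eq:cosines} and \eqref{eq:small},
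\[
 \frac{\eps|xy|}4\cosh\angle_y(z,x)\le\big|\md(|zy|)-\md(|zx|)\big|+2\md(|xy|)\le2\rho\Big(\frac1\kappa+1\Big)|xy| .
\]
Thus $\angle_y(z,x)\le\Theta$, where $\Theta$ depends only on $\rho,\eps,\kappa$.

Let $x,y,y'$ be as in (G2) with $C_\kappa=C:=16\cosh(2\Theta)$, and put $a:=|xy|$ and $b:=|y'y|$. Proposition \ref{prop:observer}(a) gives $\ell_+(x,y')\ge H_{2\Theta}(a,b)$. Since $0<Cb\le a$, \eqref{eq:small} yields
\[
 \md(a)-\md(a-Cb)\ge\tfrac14Cab\ge\sn(a)\sn(b)\cosh(2\Theta).
\]
Hence $\Phi_{2\Theta}(a,-b)>\md(a-Cb)\ge0$, and $\ell(x,y')\ge a-Cb$.
\end{proof}

The next lemma says that almost every germ is nearly aligned with some observer. Its first part is the Lorentzian form of the classical description of the metric speed through the distances from a dense set. Its second part is a first variation formula; compare \cite{BBCGRR} for the case of geodesics.

\begin{lemma}\label{le:aligned}
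Let $\gamma\in\Gamma$. For a.e.\ $t$ such that $x:=\gamma_t\in V$ and $\xi:=(\gamma,t)$ has positive speed, $\partial u_z(\xi)$ exists and is finite for every observer $z\in D$ of $x$, and
\begin{equation}\label{eq:aligned}
 |\xi|=\inf\big\{\partial u_z(\xi):z\in D\text{ is an observer of }x\big\}.
\end{equation}
In particular such observers exist. For each of them the two-sided limit $\theta_z(\xi):=\lim_{s\to t}\angle_x(z,\gamma_s)$ exists, and
\begin{equation}\label{eq:variation}
 \cosh\theta_z(\xi)=\partial u_z(\xi)/|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma$ has countably many discontinuities, we may work on an open interval $I$ with $\gamma(I)\subset V$. For each $z$, the times at which $z$ is an observer of $\gamma_t$ form a subinterval of $I$, on which $u_z\circ\gamma$ is monotone. So all the derivatives exist a.e. Let $\sigma(t)$ be the infimum in \eqref{eq:aligned}, with $\inf\emptyset=+\infty$. From $\ell\le\Delta u_z$ we get $\sigma(t)\ge|\dot\gamma_t|$ a.e.

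Let $t$ be a Lebesgue point of $|\dot\gamma|$ and of all the functions $\min(\sigma,n)$, at which \eqref{eq:speed} holds with a positive value. Fix $\eps\in(0,\frac12)$. For small $r>0$ we have $\gamma_t\ll\gamma_{t+\eps r}$ and $\gamma_{t+r-\eps r}\ll\gamma_{t+r}$. Let $z\in D$ tend to $\gamma_t$ in the case of an upper bound, and to $\gamma_{t+r}$ in the case of a lower bound. Eventually $z$ is an observer of $\gamma_s$ for all $s\in[t+\eps r,t+r-\eps r]$. By the continuity of $\ell_+$,
\[
 \int_{t+\eps r}^{t+r-\eps r}\sigma(s)\,\dd s\le\lim_z\Delta u_z(\gamma_{t+\eps r},\gamma_{t+r-\eps r})\le\ell(\gamma_t,\gamma_{t+r}).
\]
Dividing by $r$ and letting $r\downarrow0$, we obtain $(1-2\eps)\min(\sigma(t),n)\le|\dot\gamma_t|$ for all $n$. Since $\eps$ is arbitrary, \eqref{eq:aligned} follows.

Finally, \eqref{eq:cosines} gives, as $s\to t$,
\[
 \sn(|zx|)\sn(|x\gamma_s|)\cosh\angle_x(z,\gamma_s)=\big|\md(|z\gamma_s|)-\md(|zx|)\big|+O(|x\gamma_s|^2).
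\]
Dividing by $|s-t|$ and using \eqref{eq:speed}, we get \eqref{eq:variation}.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $(M,\ell)$ be a metric spacetime with timelike curvature locally bounded from above or from below. Then $(M,\ell,\mm)$ is infinitesimally Minkowskian for every Radon measure $\mm$.
\end{theorem}

\begin{proof}
We cover $M$ by countably many sets $V$ as above. Let $\mathcal G$ be the countable family of the gauges of Lemma \ref{le:gauge}, with $z\in D$ and $\eps$ rational. By Theorem \ref{thm:criterion} it suffices to show that, for every test plan, almost every crossing is $\mathcal G$-flat.

We may thus consider germs $\xi=(\gamma,t)$ and $\zeta=(\eta,t')$ based at a point $x\in V$, such that the curves are continuous at the respective times, \eqref{eq:speed} holds with positive finite values, and the conclusions of Lemma \ref{le:aligned} hold. The point $x$ belongs to one of the sets $V_{z,\eps}$, and both germs are $\ell$-timelike in that gauge.

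By \eqref{eq:aligned} and \eqref{eq:variation} there are observers $z_n\in D$ of $x$ such that, after passing to a subsequence,
\[
 \theta_{z_n}(\xi)\to0,\qquad\theta_{z_n}(\zeta)\to\alpha\in[0,+\infty].
\]
For $a>0$ and $b\ne0$ put $p_j:=\gamma_{t-a/j}$ and $q_j:=\eta_{t'+b/j}$. Then $j|xp_j|\to a|\xi|$ and $j|xq_j|\to|b|\,|\zeta|$. For fixed $n$, the point $z_n$ is an observer of $p_j$ and $q_j$ when $j$ is large. We will use the elementary limit
\begin{equation}\label{eq:scaling}
 2j^2\Phi_\theta(A_j,B_j)\to A^2+B^2+2AB\cosh\theta\qquad\text{if }jA_j\to A,\ jB_j\to B .
\end{equation}

\step{1}{Positive coefficients.}
Let $a,b>0$. We apply Proposition \ref{prop:observer}(b) with $z=z_n$, and let first $j\to\infty$ and then $n\to\infty$. This gives $\liminf_j\angle_x(p_j,q_j)\ge\alpha$. By \eqref{eq:cosines} and \eqref{eq:scaling},
\begin{equation}\label{eq:final}
 \sfc^\ell_{a,b}(\xi,\zeta)\ge\big(a^2|\xi|^2+b^2|\zeta|^2+2ab|\xi||\zeta|\cosh\alpha\big)^{1/2}.
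\end{equation}
The left-hand side is at most $a\,\partial u_{z_1}(\xi)+b\,\partial u_{z_1}(\zeta)$, so $\alpha$ is finite. We choose future timelike $v,w\in\R^{1,1}$ of lengths $|\xi|,|\zeta|$ which form the angle $\alpha$. The right-hand side of \eqref{eq:final} is then $|av+bw|$.

\step{2}{Coefficients of opposite signs.}
Let $a>0>b$ and suppose that $av+bw$ is future timelike. Then $a|\xi|>|b|\,|\zeta|$, and the expression under the square root in \eqref{eq:final} is positive. Given $\theta>\alpha$, choose $n$ with $\theta_{z_n}(\xi)+\theta_{z_n}(\zeta)<\theta$. Proposition \ref{prop:observer}(a) gives
\[
 \ell_+(p_j,q_j)\ge H_\theta(|xp_j|,|xq_j|)\qquad\text{for large }j .
\]
Using \eqref{eq:scaling} and letting $\theta\downarrow\alpha$, we obtain \eqref{eq:final} again. This argument only involves the sum $\theta_{z_n}(\xi)+\theta_{z_n}(\zeta)$, which is symmetric in the two germs. So it also shows that $\sfc^\ell_{b,a}(\zeta,\xi)\ge|av+bw|$ if $b>0>a$ and $av+bw$ is future timelike.

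\smallskip
If $a$ and $b$ are both negative, $av+bw$ is not future directed. Hence \eqref{eq:flat} holds in all cases, and the crossing is $\mathcal G$-flat.
\end{proof}

\begin{remark}
The proof is local, so the direction of the curvature bound may change from one neighbourhood to another. Theorems \ref{thm:manifold} and \ref{thm:main} also show that, on the spaces they cover, the conditions $\mathsf{TCD}^e_q(K,N)$ and $\mathsf{LTCD}^e_q(K,N)$ of \cite{Octet} are equivalent for every reference measure.
\end{remark}

\end{document}
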